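\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,parskip,xcolor}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=\alph*.,ref=\alph*,topsep=0ex,itemsep=0ex}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\dist}{dist}
\newcommand{\defn}[1]{\textcolor{red!60!black}{\emph{#1}}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}

\title{Reconstructing a point set in any dimension\\ from linearly many random distances}
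\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take any $n$ points in $\bR^d$ and reveal the distance between each pair independently with probability $p$. How many of the points are determined up to isometry?

We prove that all but $O_d(1/p)$ of them are, which is optimal for $d\ge2$. Hence $1/n$ is a weak threshold for reconstructing a linear proportion in every dimension, answering a question of Gir\~ao, Illingworth, Michel, Powierski, and Scott. If every hyperplane contains $o(n)$ of the points, then almost all of the $(d+1)$-core is reconstructible as soon as $p$ passes the $d$-orientability threshold. This constant is best possible, and for large $d$ the condition on hyperplanes cannot be removed. We also give a hitting time result for points in general position.
\end{abstract}

\section{Introduction}

Fix a dimension $d$ and a set $V\subset\bR^d$ of $n$ labelled points. The distances between certain pairs of points are revealed to us, and these pairs form a graph $G$ on $V$. Which other distances are then determined? Call a map $g\colon V\to\bR^d$ a \defn{realisation} of $G$ if $\abs{g(u)-g(v)}=\abs{u-v}$ for every edge $uv$. A set $U\subseteq V$ is \defn{reconstructible} if every injective realisation preserves all distances within $U$. We study the case where $V$ is chosen first and $G$ is then distributed as the binomial random graph $\cG(n,p)$.

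This problem was introduced by Benjamini and Tzalik~\cite{BT}. On the line, Gir\~ao, Illingworth, Michel, Powierski, and Scott~\cite{GIMPS} proved the following.

\begin{theorem}[\cite{GIMPS}]\label{thm:old}
Let $V\subset\bR$ have $n$ points and let $G\sim\cG(n,p)$. With high probability (whp), some reconstructible set has size $\Omega(n)$ if $p\ge42/n$, and size $(1-o(1))n$ if $pn\to\infty$. The threshold for reconstructing all of $V$ is $(\log n+\log\log n)/n$.
\end{theorem}

Portier~\cite{Portier} replaced $42$ by any constant greater than $1$. Zakharov~\cite{Zakharov} showed that almost all of the $2$-core is then reconstructible, even for $pn=1+\omega(1/\log n)$. Much less is known for $d\ge2$, where it was asked in~\cite{GIMPS} whether $1/n$ is still a weak threshold for reconstructing a linear proportion of $V$. The best result so far is due to Barnes, Petr, Portier, Randall Shaw, and Sergeev~\cite{BPPRS}. They reconstruct $(1-o(1))n$ points when $p\ge n^{-1/a+o(1)}$, where $a=\frac{d+4}{2}-\frac1{d+1}$. In the plane this asks for $p\ge n^{-3/8+o(1)}$.

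Our first result answers the question in all dimensions, with no assumption on $V$.

\begin{theorem}\label{thm:all}
Let $V$ be a set of $n$ points in $\bR^d$ and let $G\sim\cG(n,p)$. For every integer $\ell\ge100(d+1)^3/p$, with probability at least $1-3e^{-\ell}$ some reconstructible set contains all but at most $(d+1)^2\ell$ points. In particular, for fixed $d$ the following hold whp.
\begin{enumerate}
\item If $p\ge202(d+1)^5/n$, then at least $n/2$ points form a reconstructible set.
\item If $pn\to\infty$, then $(1-o(1))n$ points form a reconstructible set.
\item If $p\to0$, then all but $O_d(1/p)$ points form a reconstructible set.
\end{enumerate}
\end{theorem}

The order $1/p$ is optimal whenever $d\ge2$ and $1/n\le p=o(1)$. To see this, put $k=\lceil1/(4p)\rceil$ points strictly on one side of a hyperplane and all other points on it. Whp at least $k/2$ points off the hyperplane have all their neighbours on it. Each of these can be reflected on its own, so a reconstructible set contains at most one of them.

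We next determine the best constant for point sets that are not concentrated on a hyperplane. The \defn{$k$-core} of a graph is its largest subgraph of minimum degree at least $k$. Let $c_d/n$ be the threshold for $\cG(n,p)$ to have an orientation with all indegrees at most $d$~\cite{CSW,FR}. Thus $c_1=1$, $c_2\approx3.588$, $c_3\approx5.755$, and $c_d\le2d$. For $c>c_d$ the $(d+1)$-core of $\cG(n,c/n)$ whp has linear size.

\begin{theorem}\label{thm:sharp}
Fix $d\ge1$ and $c>c_d$. Let $V$ be a set of $n$ points in $\bR^d$ of which every hyperplane contains $o(n)$, and let $G\sim\cG(n,c/n)$. Then whp some reconstructible set contains all but $o(n)$ vertices of the $(d+1)$-core of $G$.
\end{theorem}

The hypothesis holds for sets in general position, for cubic grids, and for every subset of the line. So the case $d=1$ is Zakharov's theorem for constant $c$.

The constant $c_d$ cannot be lowered. For $d=1$ this is because there is no giant component when $c<1$. For $d\ge2$, take $V$ to be \defn{generic}, meaning that its coordinates are algebraically independent. A reconstructible set is then a clique in the closure of $G$ in the generic rigidity matroid. Peled~\cite{Peled} proved that for $c<c_d$ whp all such cliques have size $o(\sqrt n)$. He also found a giant clique for $c>c_d$, which shows that for generic $V$ the corresponding distances have finitely many possible values. Theorem~\ref{thm:sharp} gives uniqueness and does not need genericity.

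It is tempting to guess that generic sets are the hardest to reconstruct, so that $c>c_d$ gives a reconstructible set of linear size for \emph{every} $V$. We show that this is false in high dimensions, where some sets need nearly twice as many distances.

\begin{theorem}\label{thm:counter}
For every $\epsilon\in(0,1)$ and every sufficiently large fixed $d$, there are sets $V$ of $n$ points in $\bR^d$ such that, for $G\sim\cG(n,(4-\epsilon)d/n)$, whp every reconstructible set has at most $d$ points.
\end{theorem}

Finally, we consider reconstructing the whole of $V$. The example with a hyperplane shows that some assumption is needed when $d\ge2$. It is enough that the points are in \defn{general position}, meaning that no $d+1$ of them lie on a hyperplane, and they may even be chosen after the graph.

\begin{theorem}\label{thm:hitting}
Fix $d\ge1$ and add edges to $n$ vertices one at a time in a uniformly random order. Whp the first graph of minimum degree $d+1$ is also the first graph for which every placement of the vertices in general position in $\bR^d$ is reconstructible.
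\end{theorem}

This was known for generic placements, by Lew, Nevo, Peled, and Raz~\cite{LNPR}, and for $d=1$, by Montgomery, Nenadov, Portier, and Szab\'o~\cite{MNPS}.

Theorem~\ref{thm:all} is proved in Section~\ref{sec:all} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:counter} contains the construction for Theorem~\ref{thm:counter}, and Section~\ref{sec:hitting} the proof of Theorem~\ref{thm:hitting}. Section~\ref{sec:open} lists what remains open.

We write $\aff(T)$ for the affine span of $T$, $N(v)$ for the neighbourhood of $v$ in $G$, and $e(T)$ for the number of edges inside $T$. Standard facts about random graphs can be found in~\cite{Bollobas}. Our positive results never use that realisations are injective.

\section{Reconstructing almost all of the points}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. For a map $g\colon V\to\bR^d$, let
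\[
F_g(u,v)=\abs{g(u)-g(v)}^2-\abs{u-v}^2 .
\]
The pair $uv$ is \defn{correct} if $F_g(u,v)=0$ and \defn{wrong} otherwise. Note that $F_g(u,v)$ is a quadratic polynomial in the coordinates of $g$. We will use this to show that every realisation has few wrong pairs, and so agrees with an isometry on most points. The exceptional points depend on the realisation, so a second argument is needed to confine them to one small set. This two-step plan was used on the line in~\cite{MNPS,Zakharov}.

\subsection{Common zeros of random quadratics}

We use the following form of B\'ezout's inequality (see~\cite{Heintz}). If $Z\subseteq\bC^m$ is an irreducible variety and $h$ is a polynomial of degree at most two that does not vanish identically on $Z$, then the irreducible components of $Z\cap\{h=0\}$ have dimension $\dim Z-1$ and their degrees sum to at most $2\deg Z$.

The next lemma is related to bounds on the number of zero patterns of polynomials~\cite{Heintz,RBG}. Bounds of that kind were applied to sampled low-rank matrices in~\cite{SAJ}.

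\begin{lemma}\label{lem:zeros}
Let $X\subseteq\bC^m$ be an algebraic set whose irreducible components have dimension at most $D$ and total degree at most $\Delta$, and let $Y$ be any subset of $X$. From a list of at most $N$ polynomials of degree at most two, select each independently with probability $p$.
\begin{enumerate}
\item\label{z:a} Suppose that at each point of $Y$ at least $w$ polynomials of the list are non-zero. Then the selected polynomials have a common zero in $Y$ with probability at most $\Delta4^De^{-pw/2}$.
\item\label{z:b} Suppose that at each point of $Y$ at most $\delta N$ polynomials of the list vanish, where $0<\delta\le1/2$. Then the probability that some $t$ selected polynomials have a common zero in $Y$ is at most $\Delta e^{3pN}\delta^{t-D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the list has length exactly $N$, by decreasing $N$ in part~\ref{z:a} and by adding copies of the constant $1$ in part~\ref{z:b}. In part~\ref{z:a} put $\delta=1-w/N$. Draw $h_1,\dots,h_t$ from the list uniformly and independently. We claim that for $0<z\le1/2$,
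\begin{equation}\label{eq:draw}
\bP(h_1,\dots,h_t\text{ have a common zero in }Y)\le\Delta z^{-D}\bigl(\delta+2z(1-\delta)\bigr)^t .
\end{equation}
We maintain a multiset of irreducible varieties, each meeting $Y$, which cover the common zeros in $Y$ of the polynomials drawn so far. Start with the components of $X$ that meet $Y$. When $h_i$ is drawn, keep each $Z$ on which $h_i$ vanishes identically, and replace every other $Z$ by the components of $Z\cap\{h_i=0\}$ that meet $Y$.

Give $Z$ the weight $z^{-\dim Z}\deg Z$, which is at least $1$. Since $Z$ meets $Y$, it is kept with probability at most $\delta$. Otherwise, by B\'ezout's inequality, its replacements have at most $2z$ times its weight. So each step multiplies the expected total weight by at most $\delta+2z(1-\delta)$. The initial weight is at most $\Delta z^{-D}$, and Markov's inequality gives~\eqref{eq:draw}.

For part~\ref{z:a}, take $z=1/4$, so that the bound becomes $\Delta4^D(1-w/(2N))^t$. Let $t$ be Poisson with mean $pN$. The bound then averages to $\Delta4^De^{-pw/2}$. Each polynomial is now drawn independently with probability $1-e^{-p}\le p$, and adding polynomials can only remove common zeros.

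For part~\ref{z:b}, take $z=\delta$. At most $\Delta\delta^{-D}(3\delta N)^t/t!$ sets of $t$ polynomials have a common zero in $Y$. Each is selected with probability $p^t$, and $(3pN)^t/t!\le e^{3pN}$.
\end{proof}

\subsection{Reconstructing from disjoint affine bases}

We need three elementary lemmas. Recall that a map which preserves all distances within a subset of $\bR^d$ agrees there with an isometry of $\bR^d$.

\begin{lemma}\label{lem:anchor}
If $g$ fixes every point of $T$, the pair $uv$ is correct for all $u\in T$, and $v\in\aff(T)$, then $g(v)=v$.
\end{lemma}

\begin{proof}
The function $x\mapsto\abs{x-g(v)}^2-\abs{x-v}^2$ is affine and vanishes on $T$, so it vanishes at $v$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $T\subseteq V\setminus\{v\}$ contain $m\ge2d/p$ disjoint sets, each with $v$ in its affine span. Then $\bP(v\notin\aff(N(v)\cap T))\le e^{-pm/8}$.
\end{lemma}

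\begin{proof}
Reveal the neighbours of $v$ in the $m$ sets in turn. While $v$ is outside the span of the neighbours found so far, the next set has a point outside this span, and that point is a neighbour with probability $p$. After $d+1$ such successes the span is $\bR^d$. So the probability is at most $\bP(\Bin(m,p)\le d)$, and a Chernoff bound applies.
\end{proof}

\begin{lemma}\label{lem:fewwrong}
Let $S$ be a union of $\ell$ disjoint affine bases of an affine subspace of $\bR^d$. If $g$ has fewer than $\ell^2/(16(d+1))$ wrong pairs in $S$, then it agrees with an isometry on all but at most $\ell/4$ points of $S$.
\end{lemma}

\begin{proof}
Let $r\le d+1$ be the size of a basis. Call a point \defn{poor} if it is in more than $\ell/(4r)$ wrong pairs in $S$. Fewer than $\ell/2$ points are poor. We choose affinely independent points $u_1,\dots,u_r\in S$, none poor, with all pairs among them correct. This can be done greedily: at each step at least $\ell$ points lie outside the span of the earlier choices, and fewer than $\ell/2+\ell/4$ of them are forbidden. Compose $g$ with an isometry so that it fixes each $u_i$. By Lemma~\ref{lem:anchor}, it then fixes every point of $S$ that forms no wrong pair with any $u_i$.
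\end{proof}

We can now reconstruct most of such a set $S$.

\begin{lemma}\label{lem:seed}
Let $S\subseteq V$ be as in Lemma~\ref{lem:fewwrong}, with $\ell\ge100(d+1)^3/p$. With probability at least $1-2e^{-\ell}$, all but at most $\ell/4$ points of $S$ form a set that is reconstructible from $G[S]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:zeros}\ref{z:a} to the polynomials $F_g(u,v)$ for pairs in $S$. Here $X=\bC^{d\abs S}$, $w=\ell^2/(16(d+1))$, and $Y$ consists of the real maps with at least $w$ wrong pairs. The probability that $Y$ contains a realisation of $G[S]$ is at most
\[
4^{d(d+1)\ell}\exp\bigl(-p\ell^2/(32(d+1))\bigr)\le e^{-\ell}.
\]

Call $M\subseteq S$ \defn{unanchored} if $v\notin\aff(N(v)\cap(S\setminus M))$ for all $v\in M$. A fixed set of size $b\le\ell/2$ misses at least $\ell/2$ of the bases. The conditions for its points involve disjoint sets of pairs, so by Lemma~\ref{lem:span} it is unanchored with probability at most $e^{-p\ell b/16}$. The probability that some unanchored set has size in $(\ell/4,\ell/2]$ is therefore at most
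\[
\sum_{b>\ell/4}\bigl(4e(d+1)e^{-p\ell/16}\bigr)^b\le\sum_{b>\ell/4}e^{-40b}\le e^{-\ell}.
\]

Suppose that neither event occurs. A union of unanchored sets is unanchored. Adding them one at a time, we see that the union $M^*$ of all unanchored sets of size at most $\ell/4$ itself has size at most $\ell/4$. Let $g$ be a realisation of $G[S]$. By Lemma~\ref{lem:fewwrong}, after composing with an isometry, $g$ moves at most $\ell/4$ points. By Lemma~\ref{lem:anchor} the set of moved points is unanchored, so it lies in $M^*$. Hence $S\setminus M^*$ is reconstructible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Partition $V$ into sets $B_1,B_2,\dots$, where each $B_i$ is a maximal affinely independent subset of the points not yet used. Then $B_j\subseteq\aff(B_i)$ whenever $i\le j$. If there are fewer than $(d+1)\ell$ sets, then $n\le(d+1)^2\ell$ and there is nothing to prove. Otherwise, as the sizes are non-increasing and lie in $\{1,\dots,d+1\}$, we can discard at most $d\ell$ initial sets so that the next $\ell$ have the same size, and hence the same span. Renumber the remaining sets from $1$ and let $S=B_1\cup\dots\cup B_\ell$.

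Reveal $G[S]$ and suppose that the conclusion of Lemma~\ref{lem:seed} holds. Call the points of the resulting reconstructible set \defn{placed}, and the other points of $S$ \defn{lost}. Now go through the points of $B_{\ell+1},B_{\ell+2},\dots$ in order. For $v\in B_j$, reveal its edges to $B_1\cup\dots\cup B_{j-1}$. Call $v$ placed if it lies in the affine span of its placed neighbours there, and lost otherwise. By Lemma~\ref{lem:anchor}, the placed points form a reconstructible set.

While at most $\ell/2$ points have been lost, at least $(j-1)/2$ of the sets before $B_j$ are entirely placed. By Lemma~\ref{lem:span}, a point $v\in B_j$ is then lost with conditional probability at most $q_v=e^{-p(j-1)/16}$. These bounds sum to
\[
q\le(d+1)\sum_{i\ge\ell}e^{-pi/16}\le\frac{32(d+1)}{p}e^{-p\ell/16}\le e^{-48}\ell .
\]
If more than $\ell/2$ points are lost in total, then $k=\lfloor\ell/4\rfloor+1$ points outside $S$ are lost at times when these bounds apply. This has probability at most $q^k/k!\le(eq/k)^k\le e^{-\ell}$. So with probability at least $1-3e^{-\ell}$, at most $d(d+1)\ell+\ell/2\le(d+1)^2\ell$ points are discarded or lost.

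For the three consequences, take $\ell$ to be $\lfloor n/(2(d+1)^2)\rfloor$, $\lceil100(d+1)^3/p+\log n\rceil$, and $\lceil100(d+1)^3/p\rceil$ respectively.
\end{proof}

\section{Reconstructing the core}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. Let $\eta n$ be the largest number of points of $V$ on a hyperplane, so $\eta\to0$. We first find a set $K$, containing most of the core, in which every subset meets noticeably more than $d$ edges per point. A point has only $d$ coordinates, so Lemma~\ref{lem:zeros} forces almost all edges in $K$ to be correct for a structural reason. We deduce that every realisation is an isometry on most of $K$. Finally, we show that the remaining errors are confined to a set of size $o(n)$.

\subsection{A dense part of the core}

Here `core' means $(d+1)$-core. For $c>0$, let $\lambda$ be the largest solution of $\lambda=c\,\bP(\Po(\lambda)\ge d)$, and put
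\[
\nu(c)=\bP(\Po(\lambda)\ge d+1),\qquad\mu(c)=\frac{\lambda^2}{2c},\qquad\phi(c)=\mu(c)-d\nu(c).
\]
We use the following known facts. The functions $\mu,\nu$ are continuous on $[c_d,\infty)$ and positive on $(c_d,\infty)$. For $c>c_d$, whp the core of $\cG(n,c/n)$ has $(\nu(c)+o(1))n$ vertices and $(\mu(c)+o(1))n$ edges~\cite{JL,PSW}. Moreover $\phi(c_d)=0$, and for $c<c_d$ whp every vertex set $T$ satisfies $e(T)\le d\abs T$~\cite{CSW,FR}. (For $d=1$ this is the classical description of the subcritical graph.)

Write $\pi_k=\bP(\Po(\lambda)\ge k)$, with primes for derivatives in $\lambda$. From $c=\lambda/\pi_d$, $\mu=\lambda\pi_d/2$, and $\pi_{d+1}'=\lambda\pi_d'/d$ we get $\phi'=(\pi_d-\lambda\pi_d')/2=(\mu/c)\,c'$. Hence
\begin{equation}\label{eq:phi}
\phi(c)=\int_{c_d}^c\frac{\mu(x)}{x}\,dx .
\end{equation}
Define $\ex(G)=\max_T(e(T)-d\abs T)$. The next lemma is known (see~\cite{Lelarge}), but the proof is short.

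\begin{lemma}\label{lem:excess}
If $c>c_d$ and $G\sim\cG(n,c/n)$, then whp $\ex(G)=(\phi(c)+o(1))n$.
\end{lemma}

\begin{proof}
The core gives the lower bound. For the upper bound, take $0<x_0<c_d<x_1<\dots<x_k=c$ with equal gaps $\theta$. Let $G_k=G$, and obtain $G_{i-1}\sim\cG(n,x_{i-1}/n)$ from $G_i$ by deleting each edge with probability $\theta/x_i$. Whp $\ex(G_0)=0$. A smallest set attaining $\ex(G_i)$ lies in the core of $G_i$. So $\ex(G_i)-\ex(G_{i-1})$ is at most the number of deleted core edges, which whp is $(\theta\mu(x_i)/x_i+o(1))n$. Sum over $i$, let $\theta\to0$, and use~\eqref{eq:phi}.
\end{proof}

\begin{lemma}\label{lem:dense}
For $c>c_d$ and $\epsilon>0$ there is $\gamma\in(0,1)$ such that whp the core of $G\sim\cG(n,c/n)$ contains a set $K$ of at least $(\nu(c)-\epsilon)n$ vertices for which
\begin{equation}\label{eq:dense}
\text{every $B\subseteq K$ meets at least $(d+\gamma)\abs B$ edges of $G[K]$.}
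\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:phi}, we can choose $x\in(c_d,c)$ and then $\gamma$ so that
\[
\frac{\phi(c)-\phi(x)-\gamma}{1-x/c}>\mu(c)-\frac\epsilon2 .
\]
Let $K$ maximise $e(K)-(d+\gamma)\abs K$. Comparing $K$ with $K\setminus B$ gives~\eqref{eq:dense}, and the case $\abs B=1$ shows that $K$ lies in the core. Also $e(K)-d\abs K\ge\ex(G)-\gamma n$.

Keep each edge of $G$ with probability $x/c$. Applying Lemma~\ref{lem:excess} to the resulting graph shows that whp $(x/c)e(K)-d\abs K\le(\phi(x)+o(1))n$. Subtracting the two inequalities gives $e(K)\ge(\mu(c)-\epsilon/2-o(1))n$. So at most $(\epsilon/2+o(1))n$ core edges are not in $G[K]$. Each core vertex outside $K$ meets at least two of these edges, and the bound on $\abs K$ follows.
\end{proof}

For the rest of the section, fix $c>c_d$ and $0<\epsilon<\nu(c)/4$. Choose $c'\in(c_d,c)$ with $\nu(c')>\nu(c)-\epsilon$. Write $G=G'\cup G''$, where $G'\sim\cG(n,c'/n)$ and $G''$ is an independent random graph with edge probability at least $(c-c')/n$. Let $\gamma$ and $K$ be given by Lemma~\ref{lem:dense} for $G'$. Then $K$ lies in the core of $G$, it satisfies~\eqref{eq:dense} in both $G'$ and $G$, and
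\[
\abs K\ge(\nu(c)-2\epsilon)n\ge\kappa n,\qquad\text{where }\kappa=\nu(c)/2 .
\]
Whp $G$ has at most $cn$ edges, and standard union bounds give the following.
\begin{enumerate}[label=(S\arabic*),ref=(S\arabic*),leftmargin=*]
\item\label{s1} There is $\beta_0>0$ such that whp $e(B)\le(1+\gamma/2)\abs B$ whenever $\abs B\le\beta_0n$.
\item\label{s2} For every $\xi>0$ there is $\sigma>0$ such that whp any $2\sigma n$ vertices meet at most $\xi n$ edges.
\end{enumerate}

We next show that $G[K]$ is far from being bipartite and far from being disconnected.

\begin{lemma}\label{lem:cuts}
For every $\beta>0$ there is $\theta(\beta)>0$ such that whp every partition of $K$ into two parts has the following properties. More than $\theta(\beta)n$ edges of $G$ lie within the parts. If both parts have size at least $\beta n$, then more than $\theta(\beta)n$ edges of $G$ cross between them.
\end{lemma}

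\begin{proof}
Reveal $G'$. By~\eqref{eq:dense} and~\ref{s1}, $G'[K]$ has at most $1/\beta_0$ components. A partition is determined by the side of one vertex in each component, together with either the crossing edges or the non-crossing edges of $G'[K]$. So the number of partitions with at most $\theta n$ edges of one of these kinds is $O\bigl(\sum_{i\le\theta n}\binom{\lfloor cn\rfloor}{i}\bigr)$. Only these partitions can fail.

For a fixed partition, each property concerns a set of at least $\min(\beta^2,\kappa^2/5)n^2$ pairs. By a Chernoff bound there is $a>0$ such that, for all small $\theta$, the graph $G''$ contains at most $\theta n$ of these pairs with probability at most $e^{-an}$. For small enough $\theta$ a union bound completes the proof.
\end{proof}

\subsection{Realisations are close to isometries}

Given $g\colon V\to\bR^d$, lift each point $v$ to
\[
x_v=\bigl(1,\;v,\;g(v),\;\abs{g(v)}^2-\abs v^2\bigr)\in\bR^{2d+2}.
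\]
The symmetric bilinear form
\[
\langle(s,a,b,t),(s',a',b',t')\rangle=st'+s't+2a\cdot a'-2b\cdot b'
\]
is non-degenerate and satisfies $\langle x_u,x_v\rangle=F_g(u,v)$.

A \defn{patch} is a set that affinely spans $\bR^d$ and has the form $\{v\in V\colon x_v\in W\}$, where $W$ is a linear subspace of dimension $d+1$. Any $d+1$ affinely independent points of a patch lift to a basis of $W$. It follows that $g$ agrees with an affine map on each patch, and that distinct patches share at most $\eta n$ points. Two patches are \defn{partners} if their subspaces are orthogonal complements under the form. A patch has at most one partner, which may be the patch itself, and all pairs joining partners are correct.

Distinct partners are related to the classical behaviour of complete bipartite frameworks on quadrics~\cite{BR}. The next lemma says that partners account for almost all correct pairs.

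\begin{lemma}\label{lem:patches}
For every $\delta>0$ there is $\tau>0$ such that, for large $n$ and every $g$, all but at most $\delta n^2$ correct pairs join partners that both have size at least $\tau n$.
\end{lemma}

\begin{proof}
Let $H$ be the graph of the other correct pairs, and suppose that it has more than $\delta n^2$ edges. By convexity, at least $\delta^{(d+1)^2}n^{2d+2}$ tuples $(u_0,\dots,u_d,v_0,\dots,v_d)$ have all pairs $u_iv_j$ in $H$. In at most $2d\eta n^{2d+2}$ tuples, the $u_i$ or the $v_j$ are affinely dependent.

In each other tuple, the lifts of the $u_i$ and the lifts of the $v_j$ span orthogonal complements, and so define partners. Since $u_0v_0\in H$, one of these patches has fewer than $\tau n$ points. Each half of the tuple determines the patch containing the other half, so there are at most $2\tau^{d+1}n^{2d+2}$ such tuples. This is a contradiction for small $\tau$ and large $n$.
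\end{proof}

\begin{lemma}\label{lem:global}
For every $\beta>0$, whp every realisation of $G$ agrees with an isometry on all but at most $\beta n$ points of $K$.
\end{lemma}

\begin{proof}
Let $\theta_0=\theta(1)$. By~\ref{s2}, we may decrease $\beta$ so that $\beta\le\kappa/3$ and any $\beta n$ points meet at most $\theta_0n/2$ edges. Choose $\xi>0$ with
\[
\xi'\coloneqq2\xi(1+d/\gamma)\le\min(\theta(\beta),\theta_0/2).
\]
Take $\sigma$ from~\ref{s2} for this $\xi$, and let $J=\lceil2/\sigma\rceil$. We define scales $1=\tau_0>\tau_1>\dots>\tau_J$. Given $\tau_j$, choose $\delta_j\in(0,1/2]$ with
\begin{equation}\label{eq:scale}
(2/\tau_j+2)\,e^{3c}\,\delta_j^{\xi}\le1/2,
\end{equation}
and let $\tau_{j+1}<\tau_j$ satisfy Lemma~\ref{lem:patches} for $\delta_j$.

For $0\le j<J$, a \defn{$j$-layout} consists of disjoint sets $L,P_1,\dots,P_k\subseteq V$, where $k\le2/\tau_j$, and a symmetric relation on $\{1,\dots,k\}$. A pair of points in the union of these sets is \defn{free} if it joins $P_a$ to $P_b$ for some related $a,b$, and \defn{costly} otherwise. A map \defn{fits} the layout if it is affine on each $P_a$ and at most $\delta_jn^2$ costly pairs are correct. We claim that whp
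\begin{equation}\label{eq:layout}
\text{whenever a map fits a layout, at most $d\abs L+\xi n$ costly edges are correct.}
\end{equation}
Indeed, fix a $j$-layout. A map that fits it is described by $k$ affine maps and the images of the points of $L$. This gives $D=d\abs L+kd(d+1)$ variables, in which each $F_g(u,v)$ has degree at most two. Apply Lemma~\ref{lem:zeros}\ref{z:b} to the costly pairs, with $X=\bC^D$, $N=n^2$, and $t=d\abs L+\lceil\xi n\rceil$, where $Y$ is the set of descriptions of fitting maps. The probability that~\eqref{eq:layout} fails for this layout is $O(e^{3cn}\delta_j^{\xi n})$. There are $O((2/\tau_j+2)^n)$ layouts for each $j$, so the claim follows from~\eqref{eq:scale}.

Now let $g$ be a realisation. Call a patch \defn{large} if it has at least $\tau_Jn$ points. Distinct patches share only $o(n)$ points, so at most $2/\tau_j$ patches have size at least $\tau_jn$, for each $j\le J$. It follows that $o(n)$ points lie in two large patches, and that the sizes of the large patches sum to at most $2n$. We can therefore choose $j<J$ such that the patches with size in $[\tau_{j+1}n,\tau_jn)$ cover at most $\sigma n$ points. Let $Z$ consist of these points and the points in two large patches. Then $\abs Z\le2\sigma n$, so $Z$ meets at most $\xi n$ edges.

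Let $P_1,\dots,P_k$ be the intersections with $K\setminus Z$ of the patches of size at least $\tau_jn$, related by partnership. Let $L$ be the rest of $K\setminus Z$. A pair outside $Z$ that joins partners of size at least $\tau_{j+1}n$ must join partners of size at least $\tau_jn$. So, by the choice of $\tau_{j+1}$, the map $g$ fits this $j$-layout.

All edges are correct, and every edge of $G[K\setminus Z]$ that meets $L$ is costly. Hence~\eqref{eq:dense} and~\eqref{eq:layout} give
\[
(d+\gamma)\abs L-\xi n\le d\abs L+\xi n ,
\]
so $\abs L\le2\xi n/\gamma$. Using~\eqref{eq:layout} again, all but at most $d\abs L+2\xi n\le\xi'n$ edges of $G[K]$ are free.

Divide $K$ into classes by merging related sets $P_a$ and making each remaining point a class of its own. Free edges do not join different classes. If every class missed more than $\beta n$ points of $K$, then, since $\abs K\ge3\beta n$, we could group the classes into two parts of size at least $\beta n$. At most $\xi'n$ edges would cross, contradicting Lemma~\ref{lem:cuts}. So some class $C$ contains all but at most $\beta n$ points of $K$.

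Let $P_a\subseteq C$, and suppose that $a$ is not related to itself. An edge within a part of the partition $(P_a,K\setminus P_a)$ either meets $K\setminus C$ or is not free. There are at most $\theta_0n/2+\xi'n\le\theta_0n$ such edges, again contradicting Lemma~\ref{lem:cuts}. Thus $C=P_a$ lies in a patch that is its own partner, and all pairs in $C$ are correct.
\end{proof}

\subsection{Locating the remaining errors}

For $b\ge1$ let $t_b=(d-1)b+1+\lceil\gamma b/4\rceil$. Call a set $B\subseteq V$ of size $b$ \defn{movable} if there is a map that moves every point of $B$, fixes every other point, and preserves the lengths of both a spanning tree of $G[B]$ and at least $t_b$ edges leaving $B$.

\begin{lemma}\label{lem:movable}
Whp only $o(n)$ points lie in movable sets.
\end{lemma}

\begin{proof}
Fix a set $B$ of size $b$ and a tree $T$ on $B$. Let $X\subseteq(\bC^d)^B$ be defined by the equations $F_g(u,v)=0$ for $uv\in T$. Use as coordinates the image of one point and the differences along the edges of $T$. Then $X$ is the product of $\bC^d$ with $b-1$ quadric hypersurfaces in $\bC^d$. So it has dimension $(d-1)b+1$ and total degree at most $2^b$. Let $Y$ be the set of real points of $X$ that move every point of $B$.

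Consider the polynomials $\abs{g(v)-u}^2-\abs{v-u}^2$ for $v\in B$ and $u\notin B$. For $g\in Y$, such a polynomial vanishes only if $u$ lies on the hyperplane bisecting $v$ and $g(v)$. So at most $\eta bn$ of them vanish. By Lemma~\ref{lem:zeros}\ref{z:b} with $N=bn$, the probability that some $g\in Y$ preserves $t_b$ edges leaving $B$ is at most $2^be^{3cb}\eta^{\gamma b/4}$. This event is independent of whether $T\subseteq G$. The expected number of points in movable sets is thus at most
\[
\sum_{b\ge1}b\binom nbb^{b-2}\Bigl(\frac cn\Bigr)^{b-1}\bigl(2e^{3c}\eta^{\gamma/4}\bigr)^b\le\frac nc\sum_{b\ge1}\bigl(2ce^{3c+1}\eta^{\gamma/4}\bigr)^b=o(n),
\]
and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Obtain $U$ from $K$ by deleting all movable sets, and all connected sets of fewer than $4/\gamma$ points that contain a cycle. The expected number of sets of the second kind is $O(1)$. So by Lemma~\ref{lem:movable}, whp $\abs U\ge(\nu(c)-3\epsilon)n$. Since $\epsilon$ is arbitrarily small, it suffices to show that whp $U$ is reconstructible.

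Let $g$ be a realisation. By Lemma~\ref{lem:global}, after composing with an isometry, the set $M$ of points of $K$ moved by $g$ has size at most $\beta_0n$. Let $B$ be a component of $G[M]$ and let $b=\abs B$. By~\eqref{eq:dense}, at least $(d+\gamma)b-e(B)$ edges join $B$ to points fixed by $g$. If $G[B]$ is a tree, this number is at least $(d-1)b+1+\gamma b$. If $b\ge4/\gamma$, then by~\ref{s1} it is at least
\[
(d-1)b+\gamma b/2\ge(d-1)b+1+\gamma b/4 .
\]
In both cases there are at least $t_b$ such edges, so $B$ is movable. Otherwise $B$ has fewer than $4/\gamma$ points and contains a cycle. Hence $M$ is disjoint from $U$, as required.
\end{proof}

\section{Point sets that need more distances}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. We split the points among many orthogonal subspaces and leave some dimensions empty. Each part can then bend into the empty dimensions while the other parts stay where they are. The bending comes from the following lemma, whose weights are those of the test vectors in the proof of the Alon--Boppana bound~\cite{Nilli}.

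\begin{lemma}\label{lem:vectors}
Let $R\ge1$ and $\Delta\ge3$ be integers, and put
\[
t=2\Delta^{2R+2},\qquad\rho=\frac{2R\sqrt{\Delta-1}}{\Delta-1+R\Delta}.
\]
Let $\Gamma$ be a finite graph with maximum degree at most $\Delta$ and no cycle of length at most $2R+1$. Given labels $y_{uv}\in[-\rho,\rho]$ on its edges, there are unit vectors $h_v\in\bR^t$ with $h_u\cdot h_v=y_{uv}$ for every edge $uv$.
\end{lemma}

\begin{proof}
Attach trees, with labels $0$, so that every vertex within distance $R$ of the original graph has degree $\Delta$. Colour the vertices with $t/2$ colours so that distinct vertices at distance at most $2R+1$ have different colours. Assign mutually orthogonal planes in $\bR^t$ to the colours.

The ball of radius $R$ about a vertex $w$ induces a tree. Working outwards from $w$, we can give its vertices unit vectors $z^w_v$, in the plane assigned to the colour of $w$, with $z^w_u\cdot z^w_v=y_{uv}/\rho$ on its edges. For an original vertex $v$, let
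\[
h_v=A^{-1/2}\sum_{w\colon\dist(v,w)\le R}(\Delta-1)^{-\dist(v,w)/2}\,z^w_v,\qquad A=1+\frac{R\Delta}{\Delta-1}.
\]
The summands are orthogonal, and $\Delta(\Delta-1)^{i-1}$ vertices are at distance $i$ from $v$ for $1\le i\le R$. So $\abs{h_v}=1$. For an original edge $uv$, only terms with the same $w$ contribute to $h_u\cdot h_v$. For each $0\le i<R$, there are $2(\Delta-1)^i$ vertices at distance $i$ from one end and $i+1$ from the other. Hence
\[
h_u\cdot h_v=\frac{2R}{A\sqrt{\Delta-1}}\cdot\frac{y_{uv}}{\rho}=y_{uv}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose $R$ with $2R/(R+1)>\sqrt{4-\epsilon/4}$, and let $s$ be a sufficiently large power of $4$. Put
\[
\alpha=s^{-1/2},\qquad j=\lfloor s^{1/3}\rfloor,\qquad\Delta=\lfloor(4-\epsilon/4)s\rfloor,
\]
and let $t,\rho$ be as in Lemma~\ref{lem:vectors}. As $s\to\infty$, we have $j\alpha\to0$, while $\rho/\alpha$ tends to a limit greater than $1$. There are $s/2+1$ mutually unbiased bases of $\bR^s$~\cite{CCKS}. In particular, there is a set $\Sigma$ of $s^2/2$ unit vectors in $\bR^s$ whose pairwise inner products have absolute value at most $\alpha$.

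For large $d$, let $k=\lfloor(d-t)/(s+j+2)\rfloor$. Choose mutually orthogonal subspaces $E_1,\dots,E_k,E_*$ of $\bR^d$, where each $E_i$ is a copy of $\bR^s\oplus\bR^{j+2}$ and $E_*$ has dimension $t$. Let $V=V_1\cup\dots\cup V_k$, where the sets $V_i\subset E_i$ have sizes as equal as possible. The points of $V_i$ have the form $v=(\sigma_v,m_v)$. The $\sigma_v$ are spread as evenly as possible over $\Sigma$, while the $m_v$ have length at most $\alpha$ and any $j+2$ of them are linearly independent.

We show that whp, for every $i$ and every non-adjacent pair $a,b\in V_i$, some injective realisation changes $\abs{a-b}$. Whp $G$ contains no $K_4$, so every reconstructible set then has at most $3k\le d$ points.

Fix $i$, let $N=\abs{V_i}$, and work in $G[V_i]$. For large $s$, $d$, and $n$, chosen in that order, $pN\le(4-\epsilon/2)s$. Call a point \defn{atypical} if it has degree greater than $\Delta$, lies on a cycle of length at most $2R+1$, or has a neighbour with the same vector in $\Sigma$. These events have probability at most $1/s$, $o(1)$, and $8/s$ respectively. By Chebyshev's inequality, whp at most $10N/s-2$ points are atypical. Also, whp every set of $x$ points with $1\le x\le20N/s$ spans fewer than $jx/2$ edges. Indeed, for large $s$ the probability that this fails is at most
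\[
\sum_{1\le x\le20N/s}\biggl(\frac{eN}{x}\Bigl(\frac{4esx}{jN}\Bigr)^{j/2}\biggr)^x\le\sum_{1\le x\le20N/s}\Bigl(\frac xN\Bigr)^x=o(1).
\]
Assume that both properties hold, and fix $a,b$. Let $Q_0$ consist of $a$, $b$, and the atypical points. Starting from $Q_0$, repeatedly add any point with more than $j$ neighbours in the current set, and let $Q$ be the result. Fewer than $\abs{Q_0}$ points are added, since otherwise some set of size $2\abs{Q_0}$ would span more than $j\abs{Q_0}$ edges. So every non-empty subset of $Q$ induces a graph with a vertex of degree less than $j$.

Let $H$ consist of the pair $ab$ and the edges of $G[V_i]$ that meet $Q$. We can order $V_i$, with $Q$ first, so that each point has at most $j+1$ earlier neighbours in $H$. For small $\zeta$, we choose vectors $m_v'\in\bR^{j+2}$ in this order so that
\[
\abs{m_v'}=\abs{m_v},\qquad m_a'\cdot m_b'=m_a\cdot m_b+\zeta,\qquad m_u'\cdot m_v'=m_u\cdot m_v\quad\text{for }uv\in H-ab .
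\]
At each step there are at most $j+2$ equations for $m_v'$. At $\zeta=0$ their gradients are $2m_v$ and the vectors $m_u$ of the earlier neighbours, which are linearly independent. So the implicit function theorem gives solutions with $m_v'\to m_v$ as $\zeta\to0$. Fix $\zeta\ne0$ small enough that the $m_v'$ are distinct.

For $v\in V_i\setminus Q$, let $\pi_v$ be the orthogonal projection of $\sigma_v$ onto the span of the vectors $\sigma_u$ with $u\in N(v)\cap Q$. These are at most $j$ distinct elements of $\Sigma\setminus\{\sigma_v\}$. Their Gram matrix has least eigenvalue at least $1-j\alpha\ge1/2$, so $\abs{\pi_v}^2\le2j\alpha^2$. Put $r_v=(1-\abs{\pi_v}^2)^{1/2}$, and label each edge $uv$ of $G[V_i\setminus Q]$ by
\[
y_{uv}=\frac{\sigma_u\cdot\sigma_v-\pi_u\cdot\pi_v+m_u\cdot m_v-m_u'\cdot m_v'}{r_ur_v}.
\]
Since $\sigma_u\ne\sigma_v$, for large $s$ we have
\[
\abs{y_{uv}}\le\frac{\alpha+2j\alpha^2+2\alpha^2}{1-2j\alpha^2}\le\rho .
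\]
Lemma~\ref{lem:vectors} therefore gives unit vectors $h_v\in E_*$ with $h_u\cdot h_v=y_{uv}$ on these edges. Let $g$ be the identity outside $V_i$, and define it on $V_i$, with values in $E_i\oplus E_*$, by
\[
g(v)=\begin{cases}(\sigma_v,\,m_v',\,0)&\text{if }v\in Q,\\(\pi_v,\,m_v',\,r_vh_v)&\text{if }v\notin Q.\end{cases}
\]
This map is injective and preserves the norm of every point. It also preserves the inner product along every edge. For edges in $V_i$ that meet $Q$, this follows from the choice of $m_v'$ and $\pi_v$. For the other edges in $V_i$ it follows from the choice of $y_{uv}$, and for edges between different parts the inner product remains zero. So $g$ is a realisation. As $g(a)\cdot g(b)=a\cdot b+\zeta$, it changes $\abs{a-b}$.
\end{proof}

\section{Hitting time for points in general position}\label{sec:hitting}

To allow the points to depend on the graph, we treat their coordinates as further variables in Lemma~\ref{lem:zeros}. The proof then ends with an expansion argument, as in~\cite{LNPR,MNPS}.

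\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Suppose first that some vertex $v$ has degree at most $d$. Take a generic placement, and reflect $v$ in a hyperplane through $d$ other points that include its neighbours. This is an injective realisation which is not an isometry.

Now let $G$ be the first graph of minimum degree $d+1$. Under the usual coupling, whp $G_1\subseteq G\subseteq G_2$, where $G_1\sim\cG(n,\log n/n)$ and $G_2\sim\cG(n,2\log n/n)$. Let $\ell=\lfloor n/(d+1)\rfloor$ and $w=\ell^2/(16(d+1))$. Apply Lemma~\ref{lem:zeros}\ref{z:a} to $G_1$ and the polynomials
\[
\abs{g(u)-g(v)}^2-\abs{f(u)-f(v)}^2
\]
in the $2dn$ coordinates of $f$ and $g$. With probability at least $1-4^{2dn}e^{-\Omega(n\log n)}$, every realisation $g$ of $G$, for every placement $f$, has fewer than $w$ wrong pairs.

Let $f$ be in general position. Its image contains $\ell$ disjoint affine bases of $\bR^d$. By Lemma~\ref{lem:fewwrong}, after composing with an isometry, the set $M$ on which $g$ differs from $f$ has size at most $\ell/4+d\le n/4$. By Lemma~\ref{lem:anchor} and general position, every vertex of $M$ has at most $d$ neighbours outside $M$.

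Suppose that $M$ is non-empty, and let $B$ be a component of $G[M]$. The minimum degree gives $2\le\abs B\le n/4$. Moreover, $B$ is connected in $G_2$, and each of its vertices has at most $d$ neighbours outside $B$ in $G_1$. Put
\[
q=\bP\bigl(\Bin(\lceil3n/4\rceil,\log n/n)\le d\bigr)=n^{-3/4+o(1)} .
\]
The expected number of sets $B$ with these properties is at most
\[
\sum_{b=2}^{\lfloor n/4\rfloor}\binom nbb^{b-2}\Bigl(\frac{2\log n}{n}\Bigr)^{b-1}q^b\le n\sum_{b\ge2}(2eq\log n)^b=o(1).
\]
So whp $M$ is empty for all choices of $f$ and $g$.
\end{proof}

\section{Open problems}\label{sec:open}

Let $C_d$ be the infimum of the constants $c$ such that, for every choice of $V\subset\bR^d$, the graph $\cG(n,c/n)$ whp gives a reconstructible set of linear size. Theorems~\ref{thm:all} and~\ref{thm:counter} show that $(4-o(1))d\le C_d\le202(d+1)^5$. We have not optimised the upper bound, and we have not determined the order of growth of $C_d$.

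\begin{question}
Is $C_d=O(d)$? Is $C_2=c_2$?
\end{question}

By Theorem~\ref{thm:sharp}, a negative answer to the second question would need planar sets with a positive proportion of their points on a line.

Below $c_d$, we rely on generic sets to show that Theorem~\ref{thm:sharp} is best possible. We do not know whether, for $d\ge2$, every set with $o(n)$ points on each hyperplane has only sublinear reconstructible subsets when $c<c_d$.

Finally, our proofs establish uniqueness but give no efficient way of finding the points. It would be interesting to have a polynomial time algorithm at $p=O_d(1/n)$. For the related problem of completing most of an arbitrary low-rank matrix, see~\cite{KLLST}.

\begin{thebibliography}{99}
\small

\bibitem{BPPRS} D.~Barnes, J.~Petr, J.~Portier, B.~Randall Shaw, and A.~Sergeev. Reconstructing almost all of a point set in $\bR^d$ from randomly revealed pairwise distances. arXiv:2401.01882.

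\bibitem{BT} I.~Benjamini and E.~Tzalik. Determining a points configuration from a subset of the pairwise distances. arXiv:2208.13855.

\bibitem{BR} E.~D.~Bolker and B.~Roth. When is a bipartite graph a rigid framework? \emph{Pacific J. Math.} 90 (1980), 27--44.

\bibitem{Bollobas} B.~Bollob\'as. \emph{Random Graphs}, second edition. Cambridge University Press, 2001.

\bibitem{CSW} J.~A.~Cain, P.~Sanders, and N.~Wormald. The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation. \emph{Proc. SODA} (2007), 469--476.

\bibitem{CCKS} A.~R.~Calderbank, P.~J.~Cameron, W.~M.~Kantor, and J.~J.~Seidel. $\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets. \emph{Proc. London Math. Soc.} 75 (1997), 436--480.

\bibitem{FR} D.~Fernholz and V.~Ramachandran. The $k$-orientability thresholds for $G_{n,p}$. \emph{Proc. SODA} (2007), 459--468.

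\bibitem{GIMPS} A.~Gir\~ao, F.~Illingworth, L.~Michel, E.~Powierski, and A.~Scott. Reconstructing a point set from a random subset of its pairwise distances. \emph{SIAM J. Discrete Math.} 38 (2024), 2709--2720.

\bibitem{Heintz} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.} 24 (1983), 239--277.

\bibitem{JL} S.~Janson and M.~J.~Luczak. A simple solution to the $k$-core problem. \emph{Random Structures Algorithms} 30 (2007), 50--62.

\bibitem{KLLST} J.~Kelner, J.~Li, A.~Liu, A.~Sidford, and K.~Tian. Matrix completion in almost-verification time. \emph{Proc. FOCS} (2023).

\bibitem{Lelarge} M.~Lelarge. A new approach to the orientation of random hypergraphs. \emph{Proc. SODA} (2012).

\bibitem{LNPR} A.~Lew, E.~Nevo, Y.~Peled, and O.~E.~Raz. Sharp threshold for rigidity of random graphs. \emph{Bull. London Math. Soc.} 55 (2023), 490--501.

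\bibitem{MNPS} R.~Montgomery, R.~Nenadov, J.~Portier, and T.~Szab\'o. Global rigidity of random graphs in $\bR$. arXiv:2401.10803.

\bibitem{Nilli} A.~Nilli. On the second eigenvalue of a graph. \emph{Discrete Math.} 91 (1991), 207--210.

\bibitem{Peled} Y.~Peled. On the $d$-rigidity phase transition in random graphs. arXiv:2605.25711.

\bibitem{PSW} B.~Pittel, J.~Spencer, and N.~Wormald. Sudden emergence of a giant $k$-core in a random graph. \emph{J. Combin. Theory Ser. B} 67 (1996), 111--151.

\bibitem{Portier} J.~Portier. Reconstructing a giant component of a point set in $\bR$. Preprint. See also the joint work with J.~Sahasrabudhe in Portier's PhD thesis.

\bibitem{RBG} L.~R\'onyai, L.~Babai, and M.~K.~Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.} 14 (2001), 717--735.

\bibitem{SAJ} N.~Srebro, N.~Alon, and T.~Jaakkola. Generalization error bounds for collaborative prediction with low-rank matrices. \emph{Advances in Neural Information Processing Systems} 17 (2004).

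\bibitem{Zakharov} G.~Zakharov. Sharp threshold for reconstructing points on the line. arXiv:2604.09176.

\end{thebibliography}

\end{document}
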